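\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{EVERY ACOUSTIC SCATTERER CAN BE DETECTED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instrument of limited precision misses an object whose scattered field is too weak. Are there objects that it misses no matter which incident wave is used? We show that, for the constant-density wave equation in three dimensions with full-aperture measurements, there are none. Let the sound speed be measurable, bounded above and below, and different from its background value on a bounded set of positive measure. Then some incident wave either emerges with its sign reversed or is almost totally reflected. The optimal ratio of scattered to incident energy is therefore at least $2$, however small, faint, or rough the object may be.

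The result is uniform. An object whose local averages have size $a$ is detected at frequencies bounded by a power of $1/a$, whatever its fine structure. If the object is faster than the background, measurements in one half-space suffice, and the distinguishability of Cheney, Isaacson, and Lassas equals $1$. For an anomaly of one sign in an arbitrary known background, we find the sharp order of the required bandwidth. We also show that, for objects of one sign, full-aperture distinguishability in a band $[0,B]$ is monotone in the medium.

The proofs use no rays. They compare the number of modes that the object holds with the number that can cross a plane through it.
\end{abstract}

\section{Introduction}

How faint must an object be before no acoustic measurement can find it? Isaacson \cite{I} made questions of this kind precise for impedance tomography: two media are distinguishable if some input makes their responses differ by more than the precision of the instrument. Mast, Nachman, and Waag \cite{MNW} studied the best inputs for acoustic scattering at one frequency. Cheney, Isaacson, and Lassas \cite{CIL} allowed time-dependent waves and related the best ones to iterated time reversal. Their work concerns how to find the best wave. It leaves open how large the best response is, and hence which objects remain undetectable. It also asks whether enlarging a detectable object keeps it detectable.

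We show that the best response is never small. Every bounded measurable perturbation of the sound speed scatters, for a suitable incident wave, a field with almost twice the incident energy or more. The size and contrast of the object affect only the bandwidth needed to find that wave, and this bandwidth obeys a polynomial bound. In particular, no inhomogeneous medium of this kind is approximately invisible at all frequencies.

The closest earlier results concern media in which rays exist. Bao and Zhang \cite{BZ} showed that two non-trapping speeds with bounded $C^3$ norms have the same ray data if their boundary maps are close enough. Stefanov, Uhlmann, and Vasy \cite{SUV} proved a version for incomplete data. Together with the rigidity of the Euclidean metric (see \cite{Cr}), such results give a threshold below which a smooth medium must be homogeneous. They follow high-frequency beams, and so they do not apply to rough media or give a bandwidth independent of the fine structure. Stability estimates for the sound speed at large frequency, such as \cite{NUW}, assume smoothness and have exponentially growing constants. Limits on cloaking obtained from passivity and sum rules \cite{MA,CMW} give lower bounds that vanish with the contrast.

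Our argument compares two counts. Write $n=c^{-2}$, with background value $1$. The number of modes in the object below frequency $k$ is governed by $k^3\int n^{3/2}dx$. The number that can cross a horizontal plane is governed by $k^2\int n\,dx_1dx_2$. If scattering stays weak, we show that the first count equals its value for empty space and that the second is no smaller than its value for empty space. Strict convexity of $n^{3/2}$ then forces $n=1$.

Several ingredients have a history. The last step resembles the volume comparison for conformal metrics in \cite{Cr}. The first count rests on the determinant formula for the scattering phase \cite{N}, its Weyl asymptotics \cite{Ch}, and the flow of eigenvalues of the scattering matrix \cite{P}. The use of a coercive regularized determinant is in the spirit of \cite{KS}. The second count is suggested by Sharvin's formula for ballistic conductance \cite{Sh} and by Landau's dimension counting \cite{La}. The main new step is to show that a shortage of modes on one plane forces almost total reflection, with no control of the propagation on either side of the plane.

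Section 2 defines the measurements, and Section 3 looks at a weak scatterer. Section 4 states the results and derives them from the two counts. Section 5 lists what remains open. Appendix A collects properties of the scattering operator, and Appendices B and C carry out the counts.

\section{Basic Concepts}

\subsection{The Medium}

We consider the wave equation $(\Delta-c^{-2}(x)\partial_t^2)\mathcal U=0$ in $\R^3$, and write $x=(y,z)$ with $y\in\R^2$. We choose units in which the background speed is $1$ and the object lies in $Q_0=[-1,1]^3$. Put $n=c^{-2}$ and $V=n-1$. At frequency $k$ the equation is
\[
(\Delta+k^2n)u=0 .
\]
Fix $M\ge2$. Let $\cM$ be the set of measurable $n$ with $1/M\le n\le M$ and $n=1$ outside $Q_0$. All media below belong to $\cM$, and $C$ denotes positive constants that depend only on $M$. We write $\Omega_r=\{|x|<r\}$.

A \emph{dyadic} number is one of the form $\ell=2^{-j}$, $j\ge0$. We denote by $n_\ell\in\cM$ the function obtained by averaging $n$ over each cube of the grid $\ell{\bf Z}^3$. On each such cube $Q$, the Poincar\'e inequality gives
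\begin{equation}\label{poincare}
\Big|\int_Q(n-n_\ell)\varphi\,dx\Big|\le C\ell\int_Q|\nabla\varphi|\,dx .
\end{equation}
The \emph{excess acoustic volume} of the object is
\[
\cV(n)=\int(n^{3/2}-1)\,dx .
\]
For $a,b\in[1/M,M]$ we have $a^{3/2}-b^{3/2}-\frac32b^{1/2}(a-b)\ge(a-b)^2/C$. Hence, for dyadic $\ell'\le\ell$,
\begin{equation}\label{convex}
\|n-1\|_2^2\le C\Big(\cV(n)-\frac32\int V\Big),\qquad
\|n_{\ell'}-n_\ell\|_2^2\le C\big(\cV(n_{\ell'})-\cV(n_\ell)\big).
\end{equation}

\subsection{The Scattering Operator}

Let $R_0=R_0(k)$ be convolution with $e^{ik|x|}/(4\pi|x|)$. For $k>0$, an incident wave with amplitude $g\in L^2({\bf S}^2)$ is
\[
Eg(x)=\Big(\frac{k}{16\pi^3}\Big)^{1/2}\int_{{\bf S}^2}e^{ikx\cdot\omega}g(\omega)\,d\omega .
\]
The normalization is chosen so that $R_0(k)-R_0(-k)=2\pi iEE^*$ on compactly supported functions. The total field $u=Ug$ is the unique solution of the Lippmann--Schwinger equation $u=Eg+k^2R_0Vu$. The scattering operator is
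\begin{equation}\label{S}
S(k)=I+2\pi ik^2E^*VU .
\end{equation}
It is unitary on $L^2({\bf S}^2)$, and it is the identity for empty space. For smooth $g$,
\begin{equation}\label{far}
u(r\omega)=\frac{e^{ikr}(Sg)(\omega)-e^{-ikr}g(-\omega)}{ir\sqrt{4\pi k}}+O(r^{-2}),
\end{equation}
uniformly in $\omega$, and this expansion may be differentiated in $r$. For these standard facts see \cite[Ch.~8]{CK} and \cite[Sec.~2]{GH}.

\subsection{The Energy Flux}

Let $\Pi_+$ and $\Pi_-$ be multiplication by the indicator functions of $\omega_3>0$ and $\omega_3<0$. We call $g$ \emph{downgoing} if $g=\Pi_-g$. Its transmitted part is then $\Pi_-Sg$, and its reflected part is $\Pi_+Sg$.

Since $n$ is real, the flux $\Im\int\bar u\,\partial_\nu u$ out of any bounded region vanishes. Apply this to $\Omega_r\cap\{z<s\}$ and use (\ref{far}). For smooth downgoing $g$ and every height $s$ we obtain
\begin{equation}\label{flux}
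\|\Pi_-Sg\|^2=-4\pi\lim_{r\to\infty}\Im\int_{|y|<r}(\bar u\,\partial_zu)(y,s)\,dy .
\end{equation}
Thus the transmitted energy can be computed on a plane that cuts through the object.

\subsection{Distinguishability}

Let $S^0$ be the scattering operator of a reference medium $n^0$. A time-dependent wave is a superposition of time-harmonic ones, and scattering acts on each frequency separately. For waves of bandwidth $B$, the optimal ratio of the energy of the difference field to the incident energy is therefore
\[
\delta_B(n,n^0)=\sup_{0<k\le B}\|S(k)-S^0(k)\|^2\le4 .
\]
We write $\delta=\delta_\infty$. Since $S$ is continuous in $k$, the supremum is approached by narrow-band pulses of finite energy.

If we can transmit and receive only above the object, the corresponding quantity is
\[
\delta^\uparrow(n)=\sup_{k>0}\|\Pi_+S(k)\Pi_-\|^2\le1 .
\]
This is the half-space distinguishability from free space defined in \cite{CIL}. Translating the object does not change it.

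\section{Example: A Weak Scatterer}

On $L^2(Q_0)$ one has $\|R_0(k)\|\le C/(1+k)$; see \cite{A}. It follows that $E$ has squared norm at most $C/(1+k)$ as a map into $L^2(Q_0)$. When $k\|V\|_\infty$ is small the Born series converges, and (\ref{S}) gives $\|S(k)-I\|\le Ck\|V\|_\infty$. For small $\epsilon$ and $B\ge1$, therefore,
\begin{equation}\label{weak}
n=1+\epsilon B^{-1}{\bf 1}_{Q_0}\quad\hbox{satisfies}\quad\delta_B(n,1)\le C\epsilon^2 .
\end{equation}
No fixed band detects every object. To see an object of contrast $a$ we may need frequencies of order $1/a$, and these are the frequencies at which the estimate for the Born series fails.

The factor $k^2$ in front of $V$ matters. If $k^2V$ is replaced by a small fixed Schr\"odinger potential, the same estimate shows that $S(k)-I$ is small for all $k$.

\section{The Response to the Best Fields}

\subsection{Two Counts}

We call $k>0$ an \emph{inversion frequency} of the pair $(n,n^0)$ if $S(k)g=-S^0(k)g$ for some $g\ne0$. At such a frequency $\|S-S^0\|^2=4$. The first count is proved in Appendix B.

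\begin{proposition}\label{volume}
\begin{itemize}
\item[(a)] If $\cV(n)\ne\cV(n^0)$, there are arbitrarily large inversion frequencies.
\item[(b)] If $n\ge n^0$ and there is no inversion frequency in $(0,B]$, then $\|n-n^0\|_{L^1}\le C/B$.
\item[(c)] If $n^0=1$ and there is no inversion frequency in $(0,B]$, then $|\cV(n_\ell)|\le C\ell^{1/4}$ for every dyadic $\ell\ge(2/B)^{2/3}$.
\end{itemize}
\end{proposition}

The second count is proved in Appendix C. It assumes only that $n$ varies little on the scales near one wavelength. The structure of $n$ on much finer and much coarser scales is arbitrary.

\begin{proposition}\label{cut}
There are an absolute constant $p\ge1$ and a number $\gamma_0=\gamma_0(M)>0$ with the following property. Let $0<\gamma<\gamma_0$ and $0<\theta\le\gamma^p$. Suppose that $K>0$ and dyadic numbers $\ell'\le\ell\le\theta$ satisfy
\begin{equation}\label{scales}
K\ell'\le\theta,\qquad K\ell\ge1/\theta,\qquad\|n_\ell-n_{\ell'}\|_2\le\theta .
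\end{equation}
Suppose also that the set
\begin{equation}\label{Z}
Z=\Big\{z:\int(n_\ell(y,z)-1)\,dy\le-\gamma\Big\}
\end{equation}
has measure at least $\gamma$. Then there are $k\in[K/2,K]$ and a downgoing $g\ne0$ with $\|\Pi_-S(k)g\|^2\le\gamma\|g\|^2$.
\end{proposition}

A wave that is not transmitted has a large scattered field. Indeed, for downgoing $g$,
\begin{equation}\label{shadow}
\|(S-I)g\|^2=2\|g\|^2-2\Re\langle\Pi_-Sg,g\rangle\ge2\|g\|^2-2\|\Pi_-Sg\|\,\|g\| .
\end{equation}

\subsection{Detection}

\begin{theorem}\label{main}
If $n$ differs from $1$ on a set of positive measure, then $\delta(n,1)\ge2$. More precisely, at least one of the following two cases occurs.
\begin{itemize}
\item[(i)] $\cV(n)\ne0$. In this case there are arbitrarily large $k$ at which $S(k)g=-g$ for some $g\ne0$, and $\delta(n,1)=4$.
\item[(ii)] $\int V(y,z)\,dy<0$ for a set of heights $z$ of positive measure. In this case, for every $\epsilon>0$ and all large $K$, there are $k\in[K/2,K]$ and a downgoing $g\ne0$ with $\|\Pi_-S(k)g\|\le\epsilon\|g\|$. In particular $\delta^\uparrow(n)=1$.
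\end{itemize}
\end{theorem}

Proof. If $\cV(n)=0$, then (\ref{convex}) gives $\int V<0$, so we are in case (ii). The conclusion of (i) is Proposition \ref{volume}(a).

In case (ii), choose $\gamma<\min(\gamma_0,\epsilon^2)$ so small that $\int V(y,z)\,dy\le-2\gamma$ on a set of measure at least $2\gamma$. Put $\theta=\gamma^p$. Given a large $K$, choose dyadic numbers $\ell\in[1/(\theta K),2/(\theta K))$ and $\ell'\le\theta/K$. As $K\to\infty$, both $n_\ell-n$ and $n_{\ell'}-n$ tend to zero in $L^1$ and $L^2$. So Proposition \ref{cut} applies for all large $K$. Unitarity gives $\delta^\uparrow(n)=1$, and (\ref{shadow}) gives $\delta(n,1)\ge2$. QED

\medskip
Case (ii) includes every object that is faster than the background. Such an object, at any depth, reflects almost all the energy of some downgoing wave.

\subsection{The Bandwidth}

Oscillations much finer than a wavelength are hard to see, so a bound on the bandwidth must involve local averages of $n$. The next theorem shows that no fine structure can hide these averages.

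\begin{theorem}\label{band}
There is an absolute constant $\alpha>0$ with the following property. Let $B\ge C$, and let $\ell$ be the dyadic number in $[B^{-1/2},2B^{-1/2})$. For every $n\in\cM$ at least one of the following holds:
\begin{itemize}
\item[(i)] $S(k)g=-g$ for some $k\le B$ and some $g\ne0$;
\item[(ii)] $\|\Pi_-S(k)g\|\le B^{-\alpha}\|g\|$ for some $k\le B$ and some downgoing $g\ne0$;
\item[(iii)] $\|n_\ell-1\|_2\le CB^{-\alpha}$.
\end{itemize}
Consequently
\[
\delta_B(n,1)<2-2B^{-\alpha}\quad\hbox{implies}\quad\|n-1\|_{H^{-1}(\R^3)}\le CB^{-\alpha}.
\]
\end{theorem}

Proof. Set $\theta=B^{-1/20}$, $\alpha=1/(40p)$, and $\gamma=\theta^{1/p}=B^{-2\alpha}$. Let $K=1/(\theta\ell)\le B$, and let $\ell'$ be the dyadic number in $(\theta^2\ell/2,\theta^2\ell]$. For large $B$ we have $\gamma<\gamma_0$, $\ell\le\theta$, and $\ell'>B^{-3/5}/2\ge(2/B)^{2/3}$.

Suppose that (i) and (ii) both fail. Proposition \ref{volume}(c) gives
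\[
|\cV(n_\ell)|+|\cV(n_{\ell'})|\le CB^{-1/8}.
\]
By (\ref{convex}), $\|n_\ell-n_{\ell'}\|_2\le CB^{-1/16}\le\theta$. Thus (\ref{scales}) holds, and Proposition \ref{cut} shows that $Z$ has measure less than $\gamma$. The integral in (\ref{Z}) is at least $-4$, and it vanishes for $|z|>1$. Hence $\int(n_\ell-1)\,dx\ge-6\gamma$. The first inequality of (\ref{convex}), applied to $n_\ell$, now gives $\|n_\ell-1\|_2^2\le C(B^{-1/8}+\gamma)$. This is (iii).

The last assertion follows from (\ref{shadow}) and (\ref{poincare}). QED

\medskip
The theorem is a stability estimate at the homogeneous medium in which the measurement error need not be small. By (\ref{weak}), it cannot hold with $\alpha>1$.

\subsection{Testing a Guess}

Parts (a) and (b) of Proposition \ref{volume} allow any reference medium, including a rough or trapping one. They give the following.

\begin{corollary}
If $\cV(n)\ne\cV(n^0)$, then $\delta(n,n^0)=4$. If $n-n^0$ has one sign, then $\delta_B(n,n^0)=4$ as soon as $B\,\|n-n^0\|_{L^1}>C$.
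\end{corollary}

By (\ref{weak}), this dependence of $B$ on the $L^1$ norm has the sharp order.

\subsection{Monotonicity}

At a fixed frequency, resonance can make a small object scatter more than a large one. Cheney, Isaacson, and Lassas asked whether time-dependent fields remove this effect. For full-aperture measurements they do, provided the band extends down to zero. Monotonicity of scattering phases goes back to Kato \cite{Ka}. At a fixed frequency, far-field operators are monotone up to a finite-dimensional subspace \cite{LL,GH}.

\begin{theorem}
If $1\le n_1\le n_2$, or if $1\ge n_1\ge n_2$, then $\delta_B(n_1,1)\le\delta_B(n_2,1)$ for every $B$.
\end{theorem}

Proof. For either medium write $V=\varepsilon q^2$, with $q\ge0$ and $\varepsilon=\pm1$. Put $Y=kqE$, and let $G=\varepsilon k^2q(\Re R_0)q$. This is a compact self-adjoint operator on $L^2(Q_0)$. In terms of $v=kqu$, the Lippmann--Schwinger equation and (\ref{S}) become
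\[
(I-G-i\pi\varepsilon YY^*)v=Yg,\qquad Sg=g+2\pi i\varepsilon Y^*v ,
\]
and the first equation is uniquely solvable. If $(I-G)v=0$ with $v\ne0$, then $v$ is the solution for $g=-i\pi\varepsilon Y^*v$. Hence $g\ne0$ and $Sg=-g$. If instead $I-G$ is invertible, then $(I-G)v=Y(g+Sg)/2$, which gives
\[
S=(I-i\varepsilon\Gamma)^{-1}(I+i\varepsilon\Gamma),\quad
\Gamma=\pi Y^*(I-G)^{-1}Y,\quad
\|S-I\|^2=\frac{4\|\Gamma\|^2}{1+\|\Gamma\|^2}.
\]

We may assume $\delta_B(n_2,1)<4$. Then $I-G_2$ is invertible for all $k\le B$. It is continuous in $k$ and equals $I$ at $k=0$, so it is positive definite. Write $q_1=\chi q_2$ with $0\le\chi\le1$. Then $I-G_1=(1-\chi^2)+\chi(I-G_2)\chi$ is also positive definite, and
\begin{align*}
0\le\pi^{-1}\langle\Gamma_1g,g\rangle
&=\sup_v\big(2\Re\langle Y_2g,\chi v\rangle-\langle(I-G_1)v,v\rangle\big)\\
&\le\sup_v\big(2\Re\langle Y_2g,\chi v\rangle-\langle(I-G_2)\chi v,\chi v\rangle\big)
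\le\pi^{-1}\langle\Gamma_2g,g\rangle .
\end{align*}
Thus $\|\Gamma_1\|\le\|\Gamma_2\|$ at each $k\le B$. QED

\section{Conclusions and Open Questions}

In this model, with full aperture, the obstacle to detection is limited bandwidth and not limited precision. Any instrument whose error is below the incident energy can detect any object, and the bandwidth it needs grows at most polynomially as the local averages of the object shrink.

We do not know whether $\delta(n,1)=4$ for every object. When $\cV(n)=0$ we have proved only $\delta(n,1)\ge2$. The exponent $\alpha$ given by our proof is small, and the best exponent is unknown.

Our half-space result requires some horizontal sections of the object to be faster, on average, than the background. It does not cover slow objects measured from one side only. We have also not treated general pairs of media with equal acoustic volumes.

Finally, the proofs use long measurement times and conservation of energy. It would be useful to know what survives with limited time, limited aperture, variable density, or dissipation.

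\appendix
\section{Appendix: Properties of $S$}

We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm and, for operators, $\|\cdot\|_1$ for the trace norm.

\subsection{The Size of the Total Fields}

The operator $H=-n^{-1}\Delta$ is self-adjoint and non-negative on $L^2(n\,dx)$. For $\Im k>0$ put
\[
R(k)=(-\Delta-k^2n)^{-1}=(H-k^2)^{-1}n^{-1}=(I-k^2R_0V)^{-1}R_0 .
\]
The Lippmann--Schwinger equation is uniquely solvable for real $k$. Hence $R(k)$ extends continuously to the real axis as an operator on $L^2$ of any ball. For $k>0$, the last formula and $R_0-R_0^*=2\pi iEE^*$ give
\begin{equation}\label{ImR}
R-R^*=2\pi iUU^* .
\end{equation}
The kernel $u(k,x,\omega)$ of $U$ is continuous. Define
\[
\rho(k,x)=\int_{{\bf S}^2}|u(k,x,\omega)|^2d\omega=\sum_j|Ug_j(x)|^2,
\]
where $(g_j)$ is any orthonormal basis.

\begin{lemma}\label{rho}
For all $x$ and all $K>0$, $\;K^3/C\le\int_0^K\rho(k,x)\,k\,dk\le CK^3$.
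\end{lemma}

Proof. Let $P_K$ be the spectral projection of $H$ for $[0,K^2]$. Stone's formula and (\ref{ImR}) give, for compactly supported $f$,
\[
\int_0^K\|U^*f\|^2\,2k\,dk=\sup_v\Big|\int f\bar v\,dx\Big|^2 ,
\]
where $v$ runs over the unit vectors in the range of $P_K$. These $v$ satisfy $\|\Delta v\|_2\le CK^2$, so they are equicontinuous. Letting $f$ tend to a point mass gives
\[
\int_0^K\rho(k,x)\,2k\,dk=\sup_v|v(x)|^2 .
\]
The upper bound now follows from the inequality $\|v\|_\infty\le C\|v\|_2^{1/4}\|\Delta v\|_2^{3/4}$.

For the lower bound, take a standard bump function $f$ of radius $r$ with $f(x)=1$. Then $\|f\|_2\le Cr^{3/2}$ and $\|Hf\|_2\le Cr^{-1/2}$. The function $f'=(I-P_K)f$ has $\|f'\|_2\le CK^{-2}r^{-1/2}$ and $\|\Delta f'\|_2\le Cr^{-1/2}$. Hence $\|f'\|_\infty\le C(Kr)^{-1/2}$, which is at most $1/2$ when $r$ is a large constant times $1/K$. Then $|P_Kf(x)|\ge1/2$, while $\|P_Kf\|_2^2\le CK^{-3}$. QED

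\medskip
In particular, for every $x$,
\begin{equation}\label{mean}
\int_{K/2}^K\rho(k,x)\,dk\le CK^2 .
\end{equation}
Gradients are controlled by Caccioppoli's inequality: for a solution $u$ and a bounded set $O$,
\begin{equation}\label{cacc}
\|\nabla u\|_{L^2(O)}\le C(1+k)\|u\|_{L^2(O+\Omega_1)} .
\end{equation}

\subsection{The Trace Norm}

Fix $\psi\in C_0^\infty(\Omega_3)$ with $\psi=1$ on $\Omega_2$, and put $J=[\Delta,\psi]U$. For $u=Ug$ we have $(\Delta+k^2)(\psi u)=Jg-k^2Vu$. Applying $E^*$ and $R_0$ gives
\begin{equation}\label{J}
S-I=2\pi iE^*J,\qquad u=Eg+R_0Jg\quad\hbox{outside }\Omega_3 .
\end{equation}
By (\ref{mean}) and (\ref{cacc}),
\begin{equation}\label{JHS}
\int_{K/2}^K\|J\|_{HS}^2\,dk\le CK^4\qquad(K\ge1).
\end{equation}
As a map into $L^2(\Omega_3)$, $E$ has $\|E\|_{HS}^2\le Ck$. Use (\ref{J}) and (\ref{JHS}) for $K\ge1$, and (\ref{S}) and (\ref{mean}) for $K\le1$. The Cauchy--Schwarz inequality then gives
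\begin{equation}\label{trace}
\int_{K/2}^K\|S(k)-I\|_1\,dk\le C\min(K^3,K^4).
\end{equation}
Formula (\ref{S}) also shows that $S-I$ is continuous in trace norm and tends to $0$ as $k\to0$.

\subsection{The Scattering Phase}

We use the regularized determinant $\det_2(I+A)=\det((I+A)e^{-A})$ of Hilbert--Schmidt operators; see \cite[Ch.~9]{S1}. Let $A(k)=-k^2R_0(k)V$ on $L^2(Q_0)$. Since $1+sV\in\cM$, the operator $I+sA(k)$ is invertible for $0\le s\le1$ and $\Im k\ge0$. Define
\begin{equation}\label{h}
h(k)=-\int_0^1s\,\tr\big(A^2(I+sA)^{-1}\big)\,ds-\frac{ik^3}{4\pi}\int V .
\end{equation}
The first term is a logarithm of $\det_2(I+A)$. The function $h$ is holomorphic near the closed upper half-plane. It satisfies $h(-\bar k)=\overline{h(k)}$, and $h(k)=O(k^3)$ at $0$. For real $k$ put $\sigma(k)=-2\Im h(k)$.

\begin{lemma}\label{phase}
For $k>0$, $\det S(k)=e^{i\sigma(k)}$. For $\Im k>0$, $|h(k)|\le C|k|^5/(\Im k)^2$.
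\end{lemma}

Proof. For $k>0$ we have $I+A(-k)=(I+A(k))(I+X)$, where $X=2\pi ik^2UE^*V$ is of trace class and $\det(I+X)=\det S$. Therefore
\[
{\det}_2(I+A(-k))={\det}_2(I+A(k))\,\det S\;e^{-\tr((I+A(k))X)} .
\]
The trace equals $2\pi ik^2\tr(EE^*V)=(ik^3/2\pi)\int V$. Hence $\det S=e^{h(-k)-h(k)}=e^{i\sigma(k)}$.

For $\Im k>0$, the kernel of $R_0$ gives $\|A\|_{HS}^2\le C|k|^4/\Im k$. Also $(I+sA)^{-1}=I+sk^2R_sV$, where $R_s$ is the operator $R$ for the medium $1+sV$. The distance from $k^2$ to $[0,\infty)$ is at least $|k|\Im k$, so $\|(I+sA)^{-1}\|\le C|k|/\Im k$. Insert these bounds in (\ref{h}). QED

\section{Appendix: The Acoustic Volume}

For $\tau>0$ define
\[
\cW(\tau)=-6\pi\tau^{-3}h(i\tau)=6\pi\tau^{-3}\Phi(V)+\frac32\int V,
\]
where $\Phi(V)=-\log\det_2(I+\tau^2R_0(i\tau)V)$. We first show that $\cW(\tau)$ measures the acoustic volume at the scale $1/\tau$. We then bound it in terms of the phase $\sigma$.

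\begin{lemma}\label{W}
For all $\tau>0$ and all dyadic $\ell$,
\[
\cV(n_\ell)-C/(\tau\ell)\le\cW(\tau)\le\cV(n_\ell)+C(\tau\ell)^{1/2}.
\]
Consequently $\cW(\tau)\to\cV(n)$ as $\tau\to\infty$.
\end{lemma}

Proof. \emph{A formula for $\Phi$.} Let $P=-\Delta+\tau^2$. Let $(b_r)_{0\le r\le t}$ be the Brownian bridge from $0$ to $0$ with generator $\Delta$, and put $\Theta=\tau^2\int_0^tV(x+b_r)\,dr$. The Feynman--Kac formula \cite{S2} says that the kernel of $e^{-t(P+s\tau^2V)}$ at $(x,x)$ is $(4\pi t)^{-3/2}e^{-t\tau^2}\,{\bf E}\,e^{-s\Theta}$. Hence, for $0\le s\le1$,
\begin{align*}
\frac{d}{ds}\Phi(sV)&=\tr\big((P^{-1}-(P+s\tau^2V)^{-1})\tau^2V\big)\\
&=\int_0^\infty\frac{e^{-t\tau^2}}{(4\pi t)^{3/2}}\int\tau^2V(x)\,{\bf E}(1-e^{-s\Theta})\,dx\,dt .
\end{align*}
The integrals converge absolutely because $V\ge1/M-1$. The measure on loops $x+b$ is invariant under cyclic shifts of time, so we may replace $\tau^2V(x)$ by $\Theta/t$ inside the expectation. Integrating in $s$, we find
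\begin{equation}\label{FK}
\Phi(V)=\int_0^\infty\frac{e^{-t\tau^2}}{(4\pi t)^{3/2}}\int{\bf E}\,F(\Theta)\,dx\,\frac{dt}{t},
\qquad F(a)=e^{-a}-1+a .
\end{equation}
The function $F$ is convex and non-negative. For a constant $v>-1$, evaluating the gamma integrals gives
\begin{equation}\label{gamma}
\int_0^\infty\frac{e^{-t\tau^2}}{(4\pi t)^{3/2}}F(t\tau^2v)\,\frac{dt}{t}
=\frac{\tau^3}{6\pi}\Big((1+v)^{3/2}-1-\frac32v\Big).
\end{equation}

\emph{The lower bound.} Let $Q\subset Q_0$ be a grid cube of side $\ell$, and let $V_Q$ be the mean of $V$ on $Q$. Jensen's inequality gives $\int_QF(\Theta)\,dx\ge\ell^3F(t\tau^2v)$, where $v$ is the mean of $V(x+b_r)$ over $x\in Q$ and $r\in[0,t]$. Both $v$ and $V_Q$ lie in $[1/M-1,M-1]$, and $|v-V_Q|\le C\max|b|/\ell$. Therefore
\[
e^{-t\tau^2}\big|F(t\tau^2v)-F(t\tau^2V_Q)\big|\le Ct^2\tau^4e^{-t\tau^2/M}\max|b|/\ell .
\]
Since ${\bf E}\max|b|\le C\sqrt t$, these errors contribute at most $C\tau^2/\ell$ to (\ref{FK}). Summing over $Q$ and using (\ref{gamma}) gives the lower bound.

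\emph{The upper bound.} Jensen's inequality in $r$, followed by integration in $x$, gives $\int F(\Theta)\,dx\le\int F(t\tau^2V(x))\,dx$. By (\ref{FK}) and (\ref{gamma}),
\begin{equation}\label{GT}
\cW(\tau)\le\cV(n)\qquad\hbox{for every }n\in\cM .
\end{equation}
This is the usual proof of the Golden--Thompson--Symanzik bound \cite{S2}. We apply it to $n_\ell$. Since $V_\ell=n_\ell-1$ has the same integral as $V$, it remains to compare $\Phi(V)$ with $\Phi(V_\ell)$.

Put $T(V)=\tau^2P^{-1/2}VP^{-1/2}$. Then $I+T\ge1/M$ and $\Phi=\tr(T-\log(I+T))$. Differentiating along the segment from $V$ to $V_\ell$, we get
\[
|\Phi(V)-\Phi(V_\ell)|\le M\max\big(\|T(V)\|_{HS},\|T(V_\ell)\|_{HS}\big)\,\|T(V-V_\ell)\|_{HS}.
\]
The Fourier transform of $e^{-2\tau|x|}/|x|^2$ is $4\pi|\xi|^{-1}\arctan(|\xi|/2\tau)$. So for bounded real $f$ supported in $Q_0$,
\[
\|T(f)\|_{HS}^2\le C\tau^4\int|\hat f(\xi)|^2\min(\tau^{-1},|\xi|^{-1})\,d\xi .
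\]
For $f=V$ and $f=V_\ell$ this is at most $C\tau^3$. For $f=V-V_\ell$, (\ref{poincare}) gives $\int|\hat f|^2|\xi|^{-2}\le C\ell^2$, and then Cauchy--Schwarz gives $\|T(f)\|_{HS}^2\le C\tau^4\ell$. Thus $|\Phi(V)-\Phi(V_\ell)|\le C\tau^3(\tau\ell)^{1/2}$, which proves the upper bound.

The limit follows from the lower bound, from (\ref{GT}), and from $\cV(n_\ell)\to\cV(n)$. QED

\medskip
A superscript $0$ refers to the reference medium $n^0$.

\begin{lemma}\label{disp}
For $1\le\tau\le B/2$,
\[
|\cW(\tau)-\cW^0(\tau)|\le6\tau\int_0^B\frac{|\sigma(k)-\sigma^0(k)|}{k^3(k^2+\tau^2)}\,dk+\frac{C\tau}{B}.
\]
\end{lemma}

Proof. Integrate
\[
\frac{(h(k)-h^0(k))(1-k^2/B^2)^2}{k^3(k^2+\tau^2)}
\]
around the upper half of the disc $|k|\le B$. The only pole is at $i\tau$. It contributes $i\pi\tau^{-4}(1+\tau^2/B^2)^2(h-h^0)(i\tau)$. The real segment contributes
\[
-i\int_0^B\frac{(\sigma-\sigma^0)(1-k^2/B^2)^2}{k^3(k^2+\tau^2)}\,dk .
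\]
On the semicircle $|1-k^2/B^2|=2\Im k/B$, so by Lemma \ref{phase} the semicircle contributes at most $C/B$. QED

\medskip
\noindent{\bf Proof of Proposition \ref{volume}.}
Consider an interval that contains no inversion frequency. On it, $-1$ is not in the spectrum of $(S^0)^*S$. The sum of the arguments of the eigenvalues of $(S^0)^*S$, each taken in $(-\pi,\pi)$, is then continuous in $k$. Its modulus is at most $\frac\pi2\|S-S^0\|_1$. By Lemma \ref{phase}, this sum differs from $\sigma-\sigma^0$ by a constant. If the interval is $(0,B]$, the constant is zero, and
\begin{equation}\label{nowind}
|\sigma(k)-\sigma^0(k)|\le\frac\pi2\|S(k)-S^0(k)\|_1\qquad(0<k\le B).
\end{equation}
Summing (\ref{trace}) over octaves gives, for $\tau\ge1$,
\begin{equation}\label{weighted}
\tau\int_0^\infty\frac{\|S-S^0\|_1}{k^3(k^2+\tau^2)}\,dk\le\frac{C\log(2\tau)}{\tau}\le C\tau^{-1/2}.
\end{equation}

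(a) Suppose that the inversion frequencies are bounded. Then for all $k>0$ we have $|\sigma-\sigma^0|\le\frac\pi2\|S-S^0\|_1+C'\min(1,k^3)$, where $C'$ depends on the two media. Let $B\to\infty$ in Lemma \ref{disp}, and use (\ref{weighted}). This shows that $\cW(\tau)-\cW^0(\tau)\to0$ as $\tau\to\infty$. By Lemma \ref{W}, $\cV(n)=\cV(n^0)$.

(b) Let $f=n-n^0\ge0$. Denote by a subscript $s$ the quantities that belong to the medium $n^0+sf$. Differentiating the determinant gives
\[
\partial_sh_s=-k^2\tr((R_s-R_0)f)-\frac{ik^3}{4\pi}\int f ,
\]
where $R_0$ still denotes the free resolvent. The diagonal of the kernel of $EE^*$ is $k/(4\pi^2)$, so (\ref{ImR}) yields $\partial_s\sigma_s=2\pi k^2\int f\rho_s\,dx$. By Lemma \ref{rho}, for a small fixed $\epsilon$,
\[
\int_0^Bk^2\rho_s\,dk\ge\epsilon B\int_{\epsilon B}^Bk\rho_s\,dk\ge B^4/C .
\]
Hence $\int_0^B(\sigma-\sigma^0)\,dk\ge B^4\|f\|_{L^1}/C$. By (\ref{nowind}) and (\ref{trace}), the left side is at most $CB^3$.

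(c) Here $\cW^0=0$. Lemma \ref{disp}, (\ref{nowind}), and (\ref{weighted}) give $|\cW(\tau)|\le C(\tau^{-1/2}+\tau/B)$ for $1\le\tau\le B/2$. Since $\ell^{-3/2}\le B/2$, we may take $\tau=\ell^{-5/4}$ and $\tau=\ell^{-1/2}$, and in both cases $|\cW(\tau)|\le C\ell^{1/4}$. Use the first choice in the lower bound of Lemma \ref{W} and the second in the upper bound. QED

\section{Appendix: The Waves That Cross a Plane}

We prove Proposition \ref{cut}. The plan is to show that, on a suitable plane $z=s$, the total field has fewer degrees of freedom than the incident field. Some incident wave then produces a total field that nearly vanishes on the plane. By (\ref{flux}), that wave is hardly transmitted.

Let $L$ be the least integer with $L\ge C_1\gamma^{-3}$. Let $\mu$ be the largest dyadic number with $\mu\le\gamma/(C_2L^2)$. The constants $C_1,C_2\ge10$ depend only on $M$ and are fixed below; the constants called $C$ do not depend on them. We write $C_\gamma$ for quantities bounded by $C(M)\gamma^{-q}$, with $q$ an absolute constant. Since $\theta\le\gamma^p$, we can choose $p$ and $\gamma_0$ so that each of the finitely many terms of the form $C_\gamma\theta^{\kappa}$, $\kappa>0$, that occur below is at most $\gamma/100$.

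Put
\[
\Lambda=[-L,L]^2,\qquad\Lambda'=[-L-\mu,L+\mu]^2,\qquad\Sigma=\Lambda'\times[-1,1].
\]
Because $\ell\le\theta\le\mu$, the slab $\Sigma$ is a union of grid cubes $Q$ of side $\ell$. Throughout, $k\in[K/2,K]$. In particular $1/k\le1/(k\ell)\le2\theta$.

\subsection{The Lateral Modes in a Cube}

Let $n_Q$ be the value of $n_\ell$ on $Q$. Choose a smooth $\psi_Q$, compactly supported in the interior of $Q$, with $0\le\psi_Q\le1$. We arrange that $\psi_Q=1$ outside a set of volume $C\theta^{1/2}\ell^3$, and that
\[
|\nabla^j\psi_Q|\le C(\theta^{1/2}\ell)^{-j}\le C(\theta^{1/2}k)^j,\qquad j=1,2 .
\]
Expand functions on $Q$ in Fourier series in $y$. Let $P_Q$ be the projection onto the modes $e^{i\eta\cdot y}$ with $\eta\in(2\pi/\ell){\bf Z}^2$ and $|\eta|^2\le k^2(n_Q+\mu)$. Write $\|v\|_*^2=\int_Q(|v|^2+k^{-2}|\nabla v|^2)$.

For $u=Ug$, put $v=\psi_Qu$ and $r_Q=(I-P_Q)v$. Then
\begin{equation}\label{cube}
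k^{-2}(\Delta+k^2n_Q)v=(n_\ell-n_{\ell'})v+(n_{\ell'}-n)v+k^{-2}[\Delta,\psi_Q]u .
\end{equation}
Pair this equation with $-r_Q$. Since $\|\nabla r_Q\|^2\ge k^2(n_Q+\mu)\|r_Q\|^2$, the left side gives
\[
k^{-2}\|\nabla r_Q\|^2-n_Q\|r_Q\|^2\ge\mu\|r_Q\|_*^2/C .
\]
By (\ref{poincare}) at scale $\ell'$, the second term on the right of (\ref{cube}) contributes at most
\[
C\ell'\int_Q|\nabla(v\bar r_Q)|\le Ck\ell'\|u\|_*\|r_Q\|_*\le C\theta\|u\|_*\|r_Q\|_* .
\]
The third term contributes at most $C\theta^{1/2}\|u\|_*\|r_Q\|_*$. Therefore
\begin{equation}\label{rQ}
\|r_Q\|_{L^2(Q)}\le C\mu^{-1}\big(\|(n_\ell-n_{\ell'})u\|_{L^2(Q)}+\theta^{1/2}\|u\|_*\big).
\end{equation}

Define $N:L^2({\bf S}^2)\to L^2(\Sigma)$ by setting, on each $Q$,
\[
Ng=u-P_Q(\psi_Qu)=(1-\psi_Q)u+r_Q .
\]
Square (\ref{rQ}), and sum over the cubes and over an orthonormal basis of amplitudes $g$. Then (\ref{mean}), (\ref{cacc}), and (\ref{scales}) give
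\[
\int_{K/2}^K\|N\|_{HS}^2\,dk\le C_\gamma\theta^{1/2}K^2,\qquad
\int_{K/2}^K\|{\bf 1}_\Sigma\,\partial_zU\|_{HS}^2\,dk\le C_\gamma K^4 .
\]

\subsection{The Choice of Frequency and Plane}

Let $N_sg$ and $D_sg$ be the restrictions of $Ng$ and $\partial_zUg$ to $\Lambda'\times\{s\}$. Apply Fubini's theorem and Markov's inequality on $[K/2,K]\times Z$, using the last two bounds and (\ref{JHS}). We find $k\in[K/2,K]$ and $s\in Z$, with $s$ not on a face of the grid, such that
\begin{equation}\label{good}
\|N_s\|_{HS}^2\le C_\gamma\theta^{1/2}k,\qquad
\|D_s\|_{HS}^2\le C_\gamma k^3,\qquad
\|J\|_{HS}^2\le Ck^3 .
\end{equation}
The last constant does not depend on $\gamma$, because $J$ does not depend on $s$. We fix this $k$ and $s$.

To treat the rest of the plane, define for $f\in L^2(\Omega_3)$ and $y\notin\Lambda'$
\[
X_1f(y)=|y|^{-1/2}R_0f(y,s),\qquad X_2f(y)=k^{-1}|y|^{1/2}\partial_zR_0f(y,s).
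\]
The height difference between the plane and a point of $\Omega_3$ is at most $4$. Hence both kernels are bounded by $C|y|^{-3/2}$, and
\begin{equation}\label{X}
\|X_1\|_{HS}^2+\|X_2\|_{HS}^2\le C/L .
\end{equation}

\subsection{The Incident Waves}

Let $\mathcal P\subset L^2(\R^2)$ be spanned by the orthonormal functions
\[
e_\eta=(2L)^{-1}{\bf 1}_\Lambda e^{i\eta\cdot y},\qquad\eta\in(\pi/L){\bf Z}^2,\quad|\eta|\le(1-2\mu)k .
\]
Choose $m\in C_0^\infty(\{|\xi|<1-\mu/2\})$ with $0\le m\le1$, with $m=1$ for $|\xi|\le1-\mu$, and with derivatives of order $j\le3$ bounded by $C\mu^{-j}$. To $a\in\mathcal P$ we associate
\[
w(y,z)=(2\pi)^{-2}\int e^{i\xi\cdot y-i(z-s)\sqrt{k^2-|\xi|^2}}\,m(\xi/k)\,\hat a(\xi)\,d\xi .
\]
Then $w=Eg$ for a smooth downgoing $g$ that depends linearly on $a$. Formula (\ref{flux}) for empty space gives
\begin{equation}\label{norm}
\|g\|^2=\frac1\pi\int\sqrt{k^2-|\xi|^2}\,|m(\xi/k)\hat a(\xi)|^2d\xi\ge C^{-1}k\sqrt\mu\,\|w(\cdot,s)\|_2^2 .
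\end{equation}
Put $X_0a=a-w(\cdot,s)$. The integral of $|\hat e_\eta|^2$ over $|\xi-\eta|\ge\mu k$ is at most $C/(\mu kL)$, and $\dim\mathcal P\le Ck^2L^2$. So, as an operator on $\mathcal P$,
\begin{equation}\label{X0}
\|X_0\|_{HS}^2\le C_\gamma k .
\end{equation}

After three integrations by parts, the multipliers $m(\xi/k)$ and $m(\xi/k)\sqrt{1-|\xi/k|^2}$ have kernels bounded by $C_\gamma k^{-1}|y|^{-3}$. Since $a$ is supported in $\Lambda$, it follows that
\begin{equation}\label{tail}
\int_{y\notin\Lambda'}|y|\,\big(|w|^2+k^{-2}|\partial_zw|^2\big)(y,s)\,dy\le C_\gamma k^{-2}\|a\|^2 .
\end{equation}

\subsection{The Count}

A disc of radius $r\ge1$ contains $\pi r^2+O(r)$ integer points. Hence
\[
\dim\mathcal P\ge\frac{k^2}{4\pi}\big(4L^2-CL^2(\mu+\theta)\big).
\]
On $u=Ug$ we impose the linear conditions
\begin{equation}\label{conditions}
P_Q(\psi_Qu)(\cdot,s)=0\quad\hbox{for every $Q\subset\Sigma$ that meets the plane }z=s .
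\end{equation}
Because $s\in Z$, the number of these conditions is at most
\[
\sum_Q\Big(\frac{k^2\ell^2}{4\pi}(n_Q+\mu)+Ck\ell\Big)
\le\frac{k^2}{4\pi}\big(4L^2-\gamma+CL^2(\mu+\theta)\big).
\]
Take $C_2$ large. Then the $a\in\mathcal P$ that satisfy (\ref{conditions}) form a space of dimension at least $\gamma k^2/20$.

We next use a simple fact about singular values. Every Hilbert--Schmidt operator $X$ satisfies
\begin{equation}\label{cheb}
\|Xv\|^2\le\frac{200}{\gamma k^2}\|X\|_{HS}^2\|v\|^2
\end{equation}
for all $v$ in a subspace of codimension at most $\gamma k^2/200$. We apply this six times: to $X_0$ acting on $a$; to $N_s$, $D_s$, and $J$ acting on $g$; and to $X_1$ and $X_2$ acting on $Jg$. The vectors $g$ and $Jg$ depend linearly on $a$, and $6/200<1/20$. So there is an $a\ne0$ that satisfies (\ref{conditions}) and all six inequalities (\ref{cheb}). We fix this $a$.

By (\ref{X0}), $\|X_0a\|^2\le C_\gamma k^{-1}\|a\|^2\le\|a\|^2/4$. Thus $\|w(\cdot,s)\|_2\ge\|a\|/2$, and (\ref{norm}) gives
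\begin{equation}\label{ag}
\|a\|^2\le C_\gamma k^{-1}\|g\|^2 .
\end{equation}
In particular $g\ne0$.

\subsection{The Flux}

On $\Lambda'$, the conditions (\ref{conditions}) say that $u(\cdot,s)=N_sg$. By (\ref{good}) and (\ref{cheb}),
\[
\int_{\Lambda'}|u|\,|\partial_zu|\,dy\le\|N_sg\|\,\|D_sg\|\le C_\gamma\theta^{1/4}\|g\|^2 .
\]

Outside $\Lambda'$, (\ref{J}) gives $u=w+R_0Jg$. By (\ref{good}), (\ref{X}), and (\ref{cheb}),
\[
\|Jg\|^2\le\frac{Ck}{\gamma}\|g\|^2,\qquad
\|X_1Jg\|^2+\|X_2Jg\|^2\le\frac{C}{L\gamma^2k}\|g\|^2 .
\]
Combining this with (\ref{tail}) and (\ref{ag}), we obtain
\begin{align*}
\int_{y\notin\Lambda'}|u|\,|\partial_zu|\,dy
&\le k\int_{y\notin\Lambda'}\big(|y|^{-1}|u|^2+k^{-2}|y|\,|\partial_zu|^2\big)\,dy\\
&\le\Big(\frac{C}{L\gamma^2}+C_\gamma\theta^2\Big)\|g\|^2 .
\end{align*}
The flux identity (\ref{flux}) now yields
\[
\|\Pi_-S(k)g\|^2\le\Big(\frac{C\gamma}{C_1}+C_\gamma\theta^{1/4}\Big)\|g\|^2 .
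\]
Take $C_1\ge2C$. By the choice of $p$ and $\gamma_0$, the right side is at most $\gamma\|g\|^2$. QED

\end{document}
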